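\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\Cat{\mathrm{Cat}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\title[A short proof for the multi-orientable model]{A short proof of the asymptotic expansion of the multi-orientable tensor model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The graphs of the multi-orientable random tensor model are graded by a half-integer, their degree.
Fusy and Tanasa proved that the graphs of a given degree arise from finitely many schemes, identified the
dominant schemes, and deduced the asymptotic number of graphs. We give a short, self-contained proof
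of these three results. It rests on two observations: a face of odd length is one-sided in a jacket,
and a face of length four makes two involutions commute. One inequality then bounds the number of
chains, and its equality case gives the dominant schemes.
\end{abstract}

\maketitle

\smallskip
{\small \noindent \textbf{Keywords.} Tensor graphs, 4-regular maps, jackets, schemes, asymptotic enumeration}

\section{Introduction and motivation}

The large $N$ expansion of a random tensor model is indexed by the \emph{degree} of its graphs, as that of a
matrix model is indexed by the genus. For the colored model, Gur\u{a}u and Schaeffer~\cite{GS} described all the
terms of the expansion. After its melons are erased and its chains are contracted, a graph becomes a
\emph{scheme}, and each degree has only finitely many schemes.

The multi-orientable (MO) model~\cite{mo} has more graphs, some with faces of odd length. Its graphs
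of degrees $0$ and $1/2$ were found in~\cite{DRT} and~\cite{RT}. Fusy and Tanasa~\cite{FT} then treated an
arbitrary degree $\delta$. They showed that the schemes are finite in number, that the dominant ones are binary
trees of $4\delta-1$ broken chains, and that the number of rooted graphs with $2n$ vertices is asymptotic to an
explicit multiple of $n^{2\delta-3/2}(256/27)^n$. Their analysis underlies the double scaling limit of the
model~\cite{GTY}, and has been adapted to the $O(N)^3$ model and to multi-matrix models~\cite{BCTV,BNT2,BNT3}.

The hardest step of~\cite{FT} bounds the size of a graph in terms of its degree and its number of dipoles. It goes
through self-intersecting faces, chordal paths of $4$-cycles, a count of toroidal topological minors, and the
reconstruction of a graph with six vertices. Two separate tree decompositions are also needed, one for finiteness
and one for dominance, and they rely on the classification of the graphs of degrees $0$ and $1/2$.

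In this paper we prove all three results (Propositions~\ref{prop:finite}, \ref{prop:dominant}
and~\ref{prop:asympt}) by a shorter route, which treats the three types of faces alike. Disjoint odd faces give
disjoint cross-caps in a jacket, so there are few faces of length $1$ or $3$ (Claim~\ref{claim:odd}). By Euler's
relation, few vertices then lie on faces of length other than $4$. A commutation argument shows that these are
at least a quarter of all the vertices, unless the graph is very small (Claim~\ref{claim:flat}). These two claims
replace the hardest step of~\cite{FT}. The two tree decompositions are replaced by the single
inequality~\eqref{eq:main}, and no classification in low degree is assumed. From outside we use only elementary
topology of surfaces and, in the last step, two standard theorems of singularity analysis.

Several ingredients come from earlier work. Cores, chains and schemes, the effect of cutting a chain, and the
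passage from schemes to generating functions are due to~\cite{GS,FT}; we reprove all that we need.
Carrozza and Tanasa~\cite{CT} noticed that a face of length $3$ makes a jacket non-orientable, and used this to find
six faces of length $2$ in degree $0$. Bonzom, Nador and Tanasa~\cite[Lemma~7]{BNT1} have this observation for all
odd lengths, as well as the face count of our Lemma~\ref{lem:euler}. Claim~\ref{claim:odd} is a quantitative form of
the observation. That faces of length $4$ cannot proliferate was shown for colored graphs in~\cite{GS}. Our proof
adapts the folklore argument that an edge-colored graph whose bicolored cycles are all squares is a quotient of a
cube. Finally, cutting all chains and dipoles together, in order to study both finiteness and dominance, is close
to the skeleton graph of~\cite{BNT2}.

\section{Preliminaries}

\subsection{MO-graphs and the Klein group}
An \emph{MO-graph} is a 4-regular map with signed half-edges, such that the signs alternate around each vertex and
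the two halves of each edge have opposite signs. Edges are directed from $+$ to $-$. Each edge carries three
\emph{strands}, of \emph{types} $L$, $R$ and $S$. At a vertex, the strands of type $S$ join opposite half-edges,
and those of type $L$ (resp.\ $R$) join each positive half-edge to its counterclockwise (resp.\ clockwise)
neighbor. A \emph{face} $f$ is a closed strand, and its \emph{length} $|f|$ is its number of passages through
vertices. We also admit the \emph{cycle-graph}, a directed circle with no vertex and three faces.

We identify each type with the involution that it induces on the half-edges. Then $K=\{1,L,R,S\}$ is a Klein
four-group, which acts freely and whose orbits are the vertices. This action and the signs determine the cyclic
orders. Let $\alpha$ be the involution that exchanges the two halves of each edge. A face of type $i$ and length
$\ell\geq1$ is an orbit of $\langle\alpha,i\rangle$, on which $i\alpha$ acts as two cycles of length $\ell$.

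Two edges of the form $\{h,h'\}$ and $\{ah,ah'\}$, with $a\in K$, are called \emph{parallel}. This is an equivalence
relation. In a connected MO-graph with at least two vertices, distinct parallel edges are not loops, and the faces
of length $2$ correspond bijectively to the pairs of distinct parallel edges. Four parallel edges form the
\emph{quadruple-edge graph}. There are two connected MO-graphs with one vertex, the \emph{infinity graphs}, given
by $\alpha=L$ and $\alpha=R$.

A \emph{mark} is a point placed on an edge. Marks do not count as vertices, and they divide the edges into
\emph{segments}. A \emph{rooted} MO-graph is a connected one with a single mark, the \emph{root}. If it has $V$
vertices, it has $2V+1$ segments.

\subsection{The degree and the jackets}
An MO-graph with $c$ components, $V$ vertices and $F$ faces has \emph{degree}
\begin{equation}\label{eq:degree}
\delta=3c+\tfrac32V-F.
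\end{equation}
The degree is additive over components, and $V\equiv2\delta \pmod 2$.

Let $G$ be connected with $V\geq1$. For each type $i$, gluing a disc along every face of the two other types gives a
closed connected surface $J_i$, possibly non-orientable, called a \emph{jacket}. Let $\gamma_i=2-\chi(J_i)\geq 0$
be its Euler genus. The jacket $J_S$ is the surface of the map, so $G$ is planar exactly when $\gamma_S=0$.

\begin{lem}\label{lem:euler}
We have $\gamma_L+\gamma_R+\gamma_S=2\delta$, hence $\delta\geq0$. Moreover
\begin{equation}\label{eq:lengths}
\sum_{f\text{ of type }i}(|f|-4)=4(\delta-\gamma_i-1),\qquad \sum_{f}(|f|-4)=4\delta-12.
\end{equation}
\end{lem}
\begin{proof}
Let $F_i$ be the number of faces of type $i$. There are $2V$ edges, so $\gamma_i=2+V-F+F_i$. Summing over $i$
gives $2\delta$, while eliminating $F$ gives
\begin{equation}\label{eq:Fi}
F_i-V/2=1+\gamma_i-\delta.
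\end{equation}
The faces of type $i$ have total length $2V$, and~\eqref{eq:lengths} follows.
\end{proof}

\section{Reduction of MO-graphs to schemes}

This section sets up the objects of~\cite{FT}. The two bijections, Propositions~\ref{prop:core}
and~\ref{prop:scheme}, are used only for the enumeration in Section~\ref{sec:gf}.

\subsection{Removing the melons}
A \emph{melon} is a set of three parallel unmarked edges. To \emph{remove} it, delete these edges and their two
vertices, and join the two loose ends. Two vertices and three faces disappear, so the degree is unchanged. The
inverse operation \emph{inserts} a melon on a segment. A \emph{melonic string} is the result of any number of
successive insertions, starting from one directed segment.

\begin{prop}\label{prop:core}
Replacing each segment of a rooted melon-free MO-graph by a melonic string preserves the degree, and produces every
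rooted MO-graph exactly once. If $z$ counts pairs of vertices, the generating function of melonic strings satisfies
$T=1+zT^4$.
\end{prop}
\begin{proof}
Distinct melons of a rooted graph are vertex-disjoint. Otherwise they would share an edge, and their union would be
a quadruple-edge component without the root. Hence any two removals commute, and by induction all maximal sequences
of removals lead to the same graph, on the same surviving vertices. Reversing such a sequence gives a
decomposition as stated. It is unique, since any decomposition gives a maximal sequence of removals.

A string with vertices consists of a first melon, whose three edges are replaced by strings, followed by a fourth
string. Indeed, this form is preserved by insertions; one on the initial segment creates a new first melon. The
form is unique, because the second vertex of the first melon is the only vertex joined to the initial one by three
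edge-disjoint paths, and the action of $K$ tells the three edges apart.
\end{proof}

\subsection{Dipoles, chains and chain-vertices}\label{sec:chains}
A \emph{dipole} is a pair of parallel unmarked edges between two distinct vertices. Its type is that of the face it
bounds. For a dipole of type $i$, write $K=\{1,i,j,ij\}$ and write its edges as $\{jh,jh'\}$ and $\{ijh,ijh'\}$.
The four other half-edges at its vertices are its \emph{legs}. They form two \emph{sides}, $\{h,h'\}$ and
$\{ih,ih'\}$, each with one leg of each sign. The strands of types $j$ and $ij$ \emph{turn back}: they join the two
legs of a side. The strands of type $i$ that enter by the legs \emph{cross} from one side to the other.

Two vertex-disjoint dipoles are \emph{linked} if two unmarked edges join a side of one to a side of the other. A
\emph{proper chain} is a sequence of $m\geq2$ vertex-disjoint dipoles, each linked to the next; it has one free side
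at each end. A dipole with a chosen side is determined by its type, and the signs leave just one way to link two
sides. So proper chains, read from a chosen end, correspond bijectively to words of length $m\geq2$ in $L,R,S$.
The \emph{label} of a chain is $L$ or $R$ for the words $L^m$ or $R^m$, it is $S_e$ or $S_o$ for $S^m$ with $m$ even
or odd, and it is $B$ (\emph{broken}) for all other words.

Suppose that $m_i$ dipoles of the chain have type $i$. If $m_i=m$, the chain contains $m$ faces of type $i$, and two
strands of type $i$ cross it. They join legs of equal signs if the label is $S_o$, and of opposite signs otherwise. If
$m_i<m$, the strands of type $i$ turn back at both ends. The chain then contains $m-1$ faces of type $i$: one in each
dipole of type $i$, and one in each of the $m-m_i-1$ gaps between the other dipoles. Thus the label determines how the
strands join the four free legs. The $2m$ vertices and the inner faces contribute $3$ to~\eqref{eq:degree} if the
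chain is broken, and $2$ otherwise. A single dipole also contributes~$2$.

A \emph{chain-vertex} has a label in $\{L,R,S_e,S_o,B\}$ and two sides, each with one leg of each sign. The strands join
its legs as in a chain with that label. Ordinary vertices are called \emph{standard}. An MO-graph with $V$ standard
vertices, $b$ broken chain-vertices and $b'$ other chain-vertices has degree
$$
\delta=3c+\tfrac32V-F+3b+2b'.
$$
By the count above, replacing a chain-vertex by a chain with the same label preserves the degree.

\subsection{Contracting the chains}
An \emph{element} is a dipole or a chain-vertex, and links between elements are defined as for dipoles. A
\emph{reduced scheme} is a rooted MO-graph with chain-vertices such that:
\begin{itemize}
\item[(R1)] no unmarked edge joins the two legs of a side of an element;
\item[(R2)] no two elements are linked.
\end{itemize}
For dipoles, (R1) says that there is no melon. In the words of~\cite{FT}, the two conditions say that the graph is
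melon-free and has no proper chain.

\begin{claim}\label{claim:disjoint}
In a rooted melon-free MO-graph, the dipoles that take part in a link are pairwise vertex-disjoint.
\end{claim}
\begin{proof}
Let $d\neq d'$ be two such dipoles, on vertices $\{u,v\}$ and $\{u,x\}$. They share no edge, since there is no melon.
So both legs of $d$ at $u$ lead to $x$, and a dipole linked to $d$ has vertices $\{x,y\}$, with $u,v,x,y$ distinct.
The legs of $d'$ then lead to $v$ and $y$, so a dipole linked to $d'$ has vertices $\{v,y\}$. These four dipoles form
a component without the root, which is impossible.
\end{proof}

\begin{prop}\label{prop:scheme}
Replacing each chain-vertex of a reduced scheme by a proper chain with the same label preserves the degree, and
produces every rooted melon-free MO-graph exactly once.
\end{prop}
\begin{proof}
In a rooted melon-free graph, Claim~\ref{claim:disjoint} shows that the links arrange the linked dipoles into
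disjoint paths and cycles. A cycle would be a component without the root. So the maximal proper chains are disjoint
and contain all the links, and contracting them gives a reduced scheme.

Conversely, let $G$ be obtained from a reduced scheme $\Sigma$. A melon of $G$ cannot lie on the standard vertices of
$\Sigma$, by (R1). If it meets a substituted dipole, it shares an edge with that dipole, and another of its edges joins
the two legs of a side. This side must be a free side of the chain, against (R1). So $G$ is melon-free. By
Claim~\ref{claim:disjoint}, a dipole of $G$ that takes part in a link is either a substituted dipole or a dipole of
$\Sigma$. The two free sides of one chain cannot be linked, because of the root. By (R2), all links are therefore
internal to the substituted chains. Hence these are the maximal proper chains of $G$, and contracting them gives
back $\Sigma$.
\end{proof}

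\section{Finiteness of the set of reduced schemes}

\begin{prop}\label{prop:finite}
The only reduced scheme of degree $0$ is the rooted cycle-graph. A reduced scheme of degree $\delta>0$ has at most
$1200\,\delta$ vertices, chain-vertices included. In particular, each degree has finitely many reduced schemes.
\end{prop}

To \emph{cut} an element, delete it and, on each side, join the two loose ends at a new mark. A \emph{piece} is a
connected MO-graph with at least one mark, no chain-vertex and no dipole.

Given a reduced scheme $\Sigma$, choose a maximal family $\cE$ of pairwise vertex-disjoint elements. It contains all
the chain-vertices. Put $k=|\cE|$ and cut all the elements of $\cE$. A dipole of the resulting graph would be a dipole
of $\Sigma$ disjoint from $\cE$, against maximality. So the components are pieces, with $2k+1$ marks in total. The
proposition follows from the next two lemmas, proved in Sections~\ref{sec:pieces} and~\ref{sec:count}.

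\begin{lem}\label{lem:pieces}
A piece of degree $\delta$ with $\mu$ marks has at most $592\,\delta+72\,\mu$ vertices. Moreover:
\begin{itemize}
\item[(a)] if $\delta=0$ and $\mu\leq3$, it is either the cycle-graph, or the quadruple-edge graph with marks on three
different edges;
\item[(b)] if $\delta=1/2$ and $\mu=1$, it is an infinity graph.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:count}
If $\Sigma$ has degree $\delta$ and is not the rooted cycle-graph, then $k\leq4\delta-1$, and the degrees of its pieces
have sum at most $\delta$.
\end{lem}

Indeed, for such a scheme $k\geq 0$ forces $\delta>0$, and the number of vertices is at most
$2k+592\,\delta+72(2k+1)\leq1200\,\delta$.

\subsection{Proof of Lemma~\ref{lem:pieces}}\label{sec:pieces}
In the three claims below, $G$ is a connected MO-graph of degree $\delta$ with $V\geq1$ vertices, and $n_\ell$ is its
number of faces of length $\ell$.

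\begin{claim}\label{claim:odd}
A family of pairwise vertex-disjoint faces of type $i$ and odd length has at most $\gamma_i$ members. Consequently
$n_1+n_3\leq8\delta$.
\end{claim}
\begin{proof}
Write $K=\{1,i,j,ij\}$. Around a vertex of $J_i$ the half-edges come in the cyclic order $h,jh,ih,ijh$, and the corners
have alternately the types $j$ and $ij$. A face of type $i$, seen as a closed walk on $J_i$, thus goes straight across
each vertex, and the type of the disc on its left changes each time. If its length is odd, it returns with left and
right exchanged, so it contains a one-sided simple cycle. Cutting a surface along such a cycle and capping the
boundary keeps it connected and lowers its Euler genus by one. Hence $J_i$ has at most $\gamma_i$ disjoint one-sided
cycles.

A vertex lies on at most two faces of type $i$, so a face of length $1$ or $3$ meets at most three other faces of its
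type. Among the faces of type $i$ and length $1$ or $3$, a greedy choice therefore selects at least a quarter that are
pairwise disjoint. So there are at most $4\gamma_i$ such faces, and $\sum_i4\gamma_i=8\delta$.
\end{proof}

\begin{claim}\label{claim:flat}
Let $\cF$ be a nonempty set of faces that includes all faces of length other than $4$, and let $X$ be the set of
vertices lying on faces of $\cF$. Then $V\leq4|X|$.
\end{claim}
\begin{proof}
For $a\in K$, consider the involution $\alpha_a=a\alpha a$. It sends $h$ to a half-edge of the vertex at the other end
of the edge containing $ah$. So, once a half-edge at a vertex $x$ is chosen, every walk from $x$ is encoded by a word in
the four letters of $K$, the letter $a$ meaning ``apply $\alpha_a$''. For each $x\in X$ we choose a half-edge at $x$ that
belongs to a face of $\cF$, say of type $i_x$. A first letter $1$ or $i_x$ then moves along this face, and so stays in $X$.

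Let $a\neq b$ and $i=ab$. Then $(\alpha_b\alpha_a)^2=a(i\alpha)^4a$. This permutation fixes every half-edge $h$ whose vertex
is outside $X$, because all faces at that vertex have length $4$. Hence $\alpha_a\alpha_b(\alpha_ah)=\alpha_bh$. In other words,
the two letters of the steps $\alpha_ah\to h\to\alpha_bh$ can be exchanged without changing the final half-edge.

Now let $v$ be any vertex, and take a shortest walk from $X$ to $v$, starting at $x$. All its vertices after the first
are outside $X$. Exchanging two consecutive letters therefore gives another shortest walk from $X$ to $v$, and by
iteration so does any permutation of the letters. No letter is repeated, since two copies could be made adjacent and
cancelled. Neither $1$ nor $i_x$ occurs, since it could be moved to the front. So $v$ is determined by $x$ and a subset
of the two remaining letters.
\end{proof}

\begin{claim}\label{claim:two}
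If $G$ is a piece with $\mu$ marks and $V\geq2$, and is not the quadruple-edge graph, then $n_2\leq\frac32\mu$.
\end{claim}
\begin{proof}
Each class of parallel edges has at most three edges, of which at most one is unmarked. A class of two edges gives
one face of length $2$ and carries at least one mark. A class of three gives three such faces and carries at least
two marks.
\end{proof}

We now bound the size of a piece. Since $\mu\geq1$, we may assume $V>16$. Then some face has length other than $4$,
for otherwise Claim~\ref{claim:flat} would apply with $\cF$ a single face. Let $\cF$ be the set of faces of length other
than $4$. The quantity $\ell-5(\ell-4)$ equals $16,12,8$ for $\ell=1,2,3$, and is at most $0$ for $\ell\geq5$.
By~\eqref{eq:lengths} and the three claims,
$$
\frac V4\leq\sum_{f\in\cF}|f|\leq5(4\delta-12)+16(n_1+n_3)+12n_2\leq148\,\delta+18\,\mu .
$$

For (a) and (b) we may assume $V\geq1$. If $\gamma_i=0$, all faces of type $i$ have even length by
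Claim~\ref{claim:odd}, so at least $2-2\delta$ of them have length $2$ by~\eqref{eq:lengths}. In case~(a) this holds for
all three types, so $n_2\geq6>\frac32\mu$. As $V$ is even, Claim~\ref{claim:two} leaves only the quadruple-edge graph,
which needs marks on three edges to have no dipole. In case~(b) it holds for two types, so $n_2\geq2>\frac32\mu$. As $V$
is odd, Claim~\ref{claim:two} gives $V=1$. \qed

\subsection{Proof of Lemma~\ref{lem:count}}\label{sec:count}
A cut increases the number of components by $1$ or by $0$. In the first case we call it \emph{separating}.

\begin{claim}\label{claim:cut}
A separating cut preserves the degree. Any other cut lowers it by at least~$1$.
\end{claim}
\begin{proof}
The strands that turn back are not affected by the cut. For a broken chain-vertex the degree thus changes by
$3\Delta c-3$. For any other element, the two crossing strands are reconnected, which changes the number of faces by some
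$\varepsilon\in\{-1,0,1\}$, and the degree changes by $3\Delta c-2-\varepsilon$. If $\Delta c=1$, the two new strands lie
on distinct faces. Undoing the reconnection merges these faces, so $\varepsilon=1$.
\end{proof}

Cut the elements of $\cE$ one at a time, and let $q$ be the number of non-separating cuts. There are $k+1-q$ pieces. By
Claim~\ref{claim:cut} their degrees have sum at most $\delta-q$, with equality if $q=0$. Give each piece $P$ the weight
$$
w(P)=\begin{cases}\mu(P)+4\delta(P)-2&\text{if $P$ carries the root,}\\ \mu(P)+4\delta(P)-3&\text{otherwise.}\end{cases}
$$

These weights are nonnegative. Indeed, if $w(P)<0$, then $\delta(P)=0$ and $\mu(P)\leq2$, so $P$ is a cycle-graph by
Lemma~\ref{lem:pieces}(a). If $P$ carries the root, it has no other mark, and $\Sigma=P$, which we have excluded.
Suppose that it does not. If $\mu(P)=1$, then (R1) fails. If $\mu(P)=2$, two sides are joined by two unmarked edges
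of $\Sigma$. Either they belong to different elements and (R2) fails, or they belong to one element, which then forms a
component without the root.

Summing the weights, we get
\begin{equation}\label{eq:main}
0\leq\sum_Pw(P)\leq(2k+1)+4(\delta-q)-3(k+1-q)+1=4\delta-1-k-q,
\end{equation}
so that $k\leq4\delta-1$. \qed

\section{Dominant schemes}

A reduced scheme is \emph{dominant} if no reduced scheme of the same degree has more broken chain-vertices. These
schemes are read off the equality case of~\eqref{eq:main}. By a \emph{rooted binary tree} we mean a plane tree, rooted
at a leaf, whose inner nodes have three neighbors. There are $\Cat_m=\frac1{m+1}\binom{2m}m$ such trees with $m$ inner nodes.

\begin{prop}\label{prop:dominant}
Let $\delta>0$. The dominant schemes of degree $\delta$ are exactly the graphs obtained from a rooted binary tree with
$2\delta+1$ leaves by placing
\begin{itemize}
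\item the rooted cycle-graph at the root leaf;
\item an infinity graph at each of the $2\delta$ other leaves;
\item the cycle-graph or the quadruple-edge graph at each of the $2\delta-1$ inner nodes;
\item a broken chain-vertex on each of the $4\delta-1$ edges.
\end{itemize}
Here each side of a chain-vertex is spliced into an edge of the graph at the corresponding node, and a quadruple-edge
graph uses three different edges. Each tree gives $2^{6\delta-2}$ dominant schemes.
\end{prop}
\begin{proof}
By~\eqref{eq:main}, the number $b$ of broken chain-vertices satisfies $b\leq k\leq4\delta-1$. Suppose $b=4\delta-1$. Then
$\cE$ consists of broken chain-vertices, $q=0$, and all weights vanish. As $q=0$, the pieces and the chain-vertices are
the nodes and edges of a tree, and the degrees of the pieces have sum $\delta$. As the weights vanish, the pair
$(\mu(P),\delta(P))$ is $(2,0)$ for the piece with the root, and is $(3,0)$ or $(1,\frac12)$ for the others.
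Lemma~\ref{lem:pieces} now gives the stated form.

Conversely, a graph of this form has no dipole. The two legs of a side of a chain-vertex lead to standard vertices, or
to two different chain-vertices, or to each other through the root. So (R1) and (R2) hold. The degree is $\delta$ by
Claim~\ref{claim:cut}, so the bound $4\delta-1$ is attained.

To count, distinguish in each non-root piece the mark that leads to the root. There are two choices of piece at a leaf.
There are four at an inner node: the cycle-graph, and three quadruple-edge graphs, according to the element of
$\{L,R,S\}$ that sends the distinguished edge to the unmarked one. These four pieces have no nontrivial automorphism
fixing the distinguished mark, so we can order their two other marks once and for all. Each scheme then comes from one
plane tree, and each tree gives $2^{2\delta}4^{2\delta-1}=2^{6\delta-2}$ schemes.
\end{proof}

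\section{Generating functions and asymptotics}\label{sec:gf}

For $n\in\frac12\mathbb{Z}_{\geq0}$, let $a_n^{(\delta)}$ be the number of rooted MO-graphs of degree $\delta$ with $2n$
vertices, and let $A^{(\delta)}(z)=\sum_na_n^{(\delta)}z^n$. Counting words, with weight $u$ per dipole, shows that the
proper chains with each label have generating functions
$$
C_L=C_R=\frac{u^2}{1-u},\quad C_{S_e}=\frac{u^2}{1-u^2},\quad C_{S_o}=\frac{u^3}{1-u^2},\quad
C_B=\frac{6u^2}{(1-u)(1-3u)}.
$$
For a reduced scheme $\Sigma$ with $V$ standard vertices, let $G_\Sigma(u)$ be $u^{V/2}$ times the product of these series
over its chain-vertices. A rooted scheme has no nontrivial automorphism, since fixing one half-edge of a vertex or
chain-vertex fixes all four. By Proposition~\ref{prop:scheme}, the rooted melon-free graphs of degree $\delta$ therefore
have generating function $G^{(\delta)}=\sum_\Sigma G_\Sigma$, the sum being over the reduced schemes of degree $\delta$. This
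sum is finite by Proposition~\ref{prop:finite}. A rooted graph with $2n$ vertices has $4n+1$ segments, so
Proposition~\ref{prop:core} gives
\begin{equation}\label{eq:gf}
A^{(\delta)}(z)=T(z)\,G^{(\delta)}(U(z)),\qquad\text{where } U=zT^4=T-1 .
\end{equation}

We use two results from~\cite{FS}. A function is \emph{$\Delta$-analytic} at $z_0>0$ if it is analytic in a domain
$\{|z|<r,\ z\neq z_0,\ |\arg(z-z_0)|>\theta\}$ with $r>z_0$ and $0<\theta<\pi/2$.
\begin{itemize}
\item[(i)] \cite[Theorem~VI.6]{FS} Let $\phi$ be a polynomial of degree at least $2$ with all coefficients positive, and
let $\tau>0$ satisfy $\phi(\tau)=\tau\phi'(\tau)$. The series defined by $y=z\phi(y)$ is $\Delta$-analytic at
$z_0=\tau/\phi(\tau)$, and $\tau-y\sim\sqrt{2\phi(\tau)/\phi''(\tau)}\,(1-z/z_0)^{1/2}$ as $z\to z_0$.
\item[(ii)] \cite[Corollary~VI.1]{FS} If $g$ is $\Delta$-analytic at $z_0$ and $g\sim(1-z/z_0)^{-\beta}$ in that domain,
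with $\beta>0$, then $[z^n]g\sim z_0^{-n}n^{\beta-1}/\Gamma(\beta)$.
\end{itemize}

\begin{prop}\label{prop:asympt}
Fix $\delta>0$. Then $a_n^{(\delta)}=0$ unless $n\in\delta+\mathbb{Z}$, and as $n\to\infty$ in $\delta+\mathbb{Z}$,
\begin{equation}\label{eq:asympt}
a_n^{(\delta)}\sim\Cat_{2\delta-1}\,\frac{3^{\delta-3/2}}{2^{2\delta-5/2}}\,
\frac{n^{2\delta-3/2}}{\Gamma(2\delta-1/2)}\left(\frac{256}{27}\right)^n .
\end{equation}
\end{prop}
\begin{proof}
The vanishing is the congruence $V\equiv2\delta\pmod2$. Let $\eta\in\{0,\frac12\}$ be the fractional part of $\delta$. Each
$u^{-\eta}G_\Sigma(u)$ is a rational function with poles in $\{\frac13,1,-1\}$, and the order of its pole at $\frac13$ is the
number of broken chain-vertices of $\Sigma$. As $u\to\frac13$ we have $C_B\sim(1-3u)^{-1}$, so Proposition~\ref{prop:dominant} gives
\begin{align*}
G^{(\delta)}(u)&\sim\Cat_{2\delta-1}\,(2u^{1/2})^{2\delta}(1+3u)^{2\delta-1}C_B^{\,4\delta-1}\\
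&\sim\Cat_{2\delta-1}\,2^{4\delta-1}3^{-\delta}(1-3u)^{1-4\delta}.
\end{align*}

By (i) with $\phi(y)=(1+y)^4$, the series $U$ is $\Delta$-analytic at $z_0=27/256$, and
$1-3U\sim\sqrt{8/3}\,(1-z/z_0)^{1/2}$. In its domain $U$ avoids the three poles. Indeed, the equation $U=z(1+U)^4$ excludes
$U=-1$, allows $U=\frac13$ only at $z_0$, and allows $U=1$ only at $z=\frac1{16}<z_0$, where in fact $U<\frac13$.
By~\eqref{eq:gf}, the power series
$$
z^{-\eta}A^{(\delta)}(z)=(1+U)^{1+4\eta}\,U^{-\eta}G^{(\delta)}(U)
$$
is thus $\Delta$-analytic at $z_0$. Since $T(z_0)=4/3$, it is asymptotic there to
$$
z_0^{-\eta}\,\Cat_{2\delta-1}\,2^{5/2-2\delta}\,3^{\delta-3/2}\,(1-z/z_0)^{1/2-2\delta}.
$$
Applying (ii) to its coefficient of $z^{n-\eta}$ gives~\eqref{eq:asympt}.
\end{proof}

\begin{rk}
In degree $0$, Proposition~\ref{prop:finite} gives $A^{(0)}=T$: these graphs are melonic, which is the theorem
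of~\cite{DRT}. Lagrange inversion gives $a_n^{(0)}=\frac1{3n+1}\binom{4n}{n}$, so~\eqref{eq:asympt} also holds for
$\delta=0$, with the convention $\Cat_{-1}=-\frac12$.
\end{rk}

The consequences for planar maps drawn in~\cite{FT} follow as well.

\begin{coro}
Fix $\delta>0$ and let $n\to\infty$ in $\delta+\mathbb{Z}$. The proportion of planar graphs among the rooted MO-graphs of
degree $\delta$ with $2n$ vertices tends to $1$. The number of rooted 4-regular planar maps with $2n$ vertices and
$n+1-\delta$ straight-ahead closed walks also satisfies~\eqref{eq:asympt}.
\end{coro}
\begin{proof}
By the proof above, the graphs with a dominant scheme already satisfy~\eqref{eq:asympt}. We compute $F_S-V/2$ for such
a graph. Melons contribute $0$, and each of the $4\delta-1$ broken chains contributes $-1$. The $2\delta$ infinity graphs
contribute $\frac12$ each, and the $2\delta$ other pieces contribute $1$ each. The total is $1-\delta$, so $\gamma_S=0$
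by~\eqref{eq:Fi}.

The faces of a 4-regular planar map can be properly $2$-colored. So a rooted one has exactly one MO structure that agrees
with the direction of its root edge. Its straight-ahead closed walks are its faces of type $S$, and by~\eqref{eq:Fi} its
degree is $n+1-F_S$.
\end{proof}

\section{Concluding remarks}

The signs of the half-edges play no part in Lemma~\ref{lem:euler} or in Claims~\ref{claim:odd} and~\ref{claim:flat}. These
statements use only a free action of $K$ and a fixed-point-free involution $\alpha$, which is the data of a graph of the
tetrahedral $O(N)^3$ model~\cite{CT}. The bound that they yield, $V\leq592\,\delta+48\,n_2$, therefore holds for all
connected graphs of that model too. The corresponding bound for MO-graphs in~\cite{FT} has a coefficient of $\delta$ above
$10^7$. Our constants have not been optimized, and it would be interesting to know the largest size of a reduced scheme
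of degree $\delta$.

\end{document}
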